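\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{\LARGE An elementary proof of Solleveld's basis theorem\\[2mm]
for affine Hecke algebras}\\[6mm]
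Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Let $\cH$ be an affine Hecke algebra with positive parameters, extended by a finite group of
diagram automorphisms. Solleveld attached to each irreducible $\cH$-module a representation of
the underlying extended affine Weyl group, and showed that these form a $\Q$-basis of the
representation ring. His proof depends on the Plancherel theorem for the Schwartz algebra and on
periodic cyclic homology. We give a short algebraic proof, starting from the Bernstein
presentation and valid for all root data at once. Its main step compares the traces of two
elements of a graded Hecke algebra whose eigenvalues on real tempered modules have opposite signs.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a based root datum $\mathcal R = (X,R_0,Y,R_0^\vee,F_0)$, a positive parameter function $q$,
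and a finite group $\Gamma$ that acts on $\mathcal R$ and preserves $q$. Let $W_0$ be the Weyl
group and put $G = W_0 \rtimes \Gamma$. The algebra $\cH = \cH(\mathcal R,q) \rtimes \Gamma$
becomes $\C[X \rtimes G]$ at $q=1$, and one wants to know how much of its representation theory
survives this specialization.

For equal parameters the answer lies in the classification of Kazhdan and Lusztig \cite{KaLu}.
For arbitrary positive parameters Solleveld constructed a map $\zeta^*$ from $\Irr(\cH)$ to
finite dimensional representations of $X \rtimes G$. The main result of his paper
\cite[Theorems 1 and 2.3.1]{Sol3} characterizes this map and asserts:

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:main})}\\
The classes $\zeta^*(\pi)$, for $\pi \in \Irr(\cH)$, are a basis of the rational Grothendieck
group of $X \rtimes G$.
\end{thmintro}

We give a new proof of that result, in the same generality and with all the properties of
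$\zeta^*$ listed there. As in \cite{Sol3}, everything is reduced to a statement about a graded
Hecke algebra $\bH \supset \C[G]$ with real parameters.

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:graded})}\\
The irreducible tempered $\bH$-modules with real weights restrict to a basis of the rational
Grothendieck group of $G$.
\end{thmintro}

This is where the difficulty lies. Theorem \ref{thm:B} is \cite[Theorem 6.5.c]{Sol1}, and was
obtained by computing the periodic cyclic homology of $\bH$ twice: with a spectral sequence, and
as the cohomology of a sheaf that encodes $\Irr(\bH)$. The second computation needs the
description of $\Irr(\bH)$ by discrete series and intertwining operators \cite{Sol2}, which rests
on the harmonic analysis of Opdam and Delorme \cite{Opd,DeOp}. In \cite[Chapter 3]{Sol3} that
analysis is used once more, to pass from tempered modules to all modules.

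We know of no other complete proof. Ciubotaru and He \cite{CiHe} treated the closely related
density and trace Paley--Wiener theorems algebraically, for cyclic $\Gamma$, but they construct
the necessary elliptic modules case by case. Chan's computation of Ext-groups \cite{Cha} gives an
algebraic proof of the linear independence for discrete series. The later refinement to integer
coefficients \cite{Sol4} takes Theorem \ref{thm:B} as input, and we do not reprove it.

Our argument involves no discrete series, unitarity, cyclic homology or case analysis. Apart from
textbook algebra, we quote only the basic structure of the algebras (Theorem \ref{thm:BL}).

The idea for the linear independence in Theorem \ref{thm:B} is this. A real vector $x$ fixed by
$g \in G$ has two lifts $x^+, x^- \in \bH$ that commute with $g$. On a tempered module with real
weights the eigenvalues of $x^+$ are $\le 0$ and those of $x^-$ are $\ge 0$. We show that, modulo
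commutators, $g (x^+)^n - g(x^-)^n$ is a combination of elements $g_1 (x_1^+)^{n_1}$ in which
$g_1$ has a smaller fixed space than $g$. Now let $\chi$ be a combination of the characters in
question that vanishes on $G$. By induction on the dimension of the fixed space,
$\chi(g(x^+)^n) = \chi(g(x^-)^n)$ for all $n$. So only the eigenvalue $0$ contributes to these
numbers, and its contribution is $\chi(g) = 0$. Hence $\chi = 0$.

We believe this step to be new. The other steps adapt known ideas. For the spanning part of
Theorem \ref{thm:B} we combine a separation theorem of He \cite[Theorem 2.4]{He} with an
elementary form of the lifting of cycles in \cite[Theorem 3.4]{Sol1}. Filtering traces by
parabolic induction goes back to \cite{BDK}, and our spanning set for the cocenter, as well as
the use of induced families to separate it, come from \cite{CiHe}. Tempered and anti-tempered
conditions have been played against each other before, for instance in \cite[Section 4]{BaCi}.

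Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:class} we prove the two
classical results that are needed to define $\zeta^*$, and we deduce Theorem \ref{thm:A} from
Theorem \ref{thm:B}. Section \ref{sec:traces} contains the proof of Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

We set up affine and graded Hecke algebras side by side, so that they can be treated together.
Modules over Hecke algebras and groups are always finite dimensional over $\C$. We write
$\Gr_\Q$ for the Grothendieck group of such modules, tensored with $\Q$.

\subsection{Root systems}

Let $\mathcal R$, $\Gamma$ and $G = W_0 \rtimes \Gamma$ be as above, with $R_0$ reduced. The
action of $\Gamma$ need not be faithful. The length function $\ell$ is extended to $G$ by
$\ell(w\gamma) = \ell(w)$. Put $\fa = Y \otimes \R$ and $\ft = Y \otimes \C$, and identify these
spaces with their duals by a $G$-invariant inner product on $\fa$. Chambers are closed, and
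$\fa^+$ is the dominant one. Its polar cone is
\[
\fa^- = \{ \lambda \in \fa : \inp{\lambda}{x} \le 0 \text{ for all } x \in \fa^+ \}
= - \sum\nolimits_{\alpha \in F_0} \R_{\ge 0}\, \alpha .
\]
The stabilizer of a point $p$ is written $G_p$. For $g \in G$ and $p$ in the fixed space $\fa^g$,
\begin{equation}\label{eq:generic}
\fa^{G_p} \subset \fa^g, \quad \text{with equality for $p$ in a dense subset of } \fa^g .
\end{equation}
Indeed, equality holds off the proper subspaces of $\fa^g$ of the form $\fa^g \cap \fa^{g'}$.

Let $T = \mathrm{Hom}(X,\C^\times)$ and $T_{un} = \mathrm{Hom}(X,S^1)$. Each $t \in T$ is
uniquely $u \exp(\lambda)$ with $u \in T_{un}$ and $\lambda \in \fa$. We call $u$ the
\emph{unitary part} and $\lambda$ the \emph{exponent} of $t$. The exponent of a point of $\ft$ is
its real part.

\subsection{Affine and graded Hecke algebras}

For $\alpha \in R_0$ let $q_\alpha, q'_\alpha > 0$ be the values of $q$ on the simple affine
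reflections conjugate to $s_\alpha$ and to $t_\alpha s_\alpha$, where $t_\alpha$ is translation
by $\alpha$. They depend only on the orbit $G\alpha$, and they are equal unless
$\alpha^\vee \in 2Y$. With $\theta_x \in \mathcal O(T)$ the function given by $x \in X$, put
\begin{equation}\label{eq:c}
c_\alpha = q_\alpha \,
\frac{\big(\theta_\alpha - (q_\alpha q'_\alpha)^{-1/2}\big)
\big(\theta_\alpha + (q'_\alpha / q_\alpha)^{1/2}\big)}{(\theta_\alpha - 1)(\theta_\alpha + 1)} .
\end{equation}
In the Bernstein presentation, $\cH(\mathcal R,q)$ is generated by $A = \mathcal O(T)$ and by
elements $N_{s_\alpha}$ $(\alpha \in F_0)$, subject to the braid relations,
$(N_{s_\alpha}+1)(N_{s_\alpha}-q_\alpha) = 0$ and
\begin{equation}\label{eq:cross}
f N_{s_\alpha} - N_{s_\alpha} s_\alpha(f) = (c_\alpha - 1)(f - s_\alpha(f)) \qquad (f \in A).
\end{equation}
We put $\cH = \cH(\mathcal R,q) \rtimes \Gamma$, and $N_g = N_{s_1} \cdots N_{s_l} \gamma$ for a
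reduced expression $g = s_1 \cdots s_l \gamma$.

Let $k : R_0 \to \R$ be $G$-invariant. The graded Hecke algebra $\bH = \bH(R_0,\Gamma,k)$ is
generated by $\C[G]$ and $A = \mathcal O(\ft) = S(\ft)$, with the relations
$\gamma x \gamma^{-1} = \gamma(x)$ for $\gamma \in \Gamma$ and
\begin{equation}\label{eq:gcross}
x \cdot s_\alpha - s_\alpha \cdot s_\alpha(x) = k_\alpha \inp{x}{\alpha^\vee}
\qquad (x \in \ft,\ \alpha \in F_0).
\end{equation}
Here \eqref{eq:cross} holds with $N_g = g$ and with $\tilde c_\alpha = 1 + k_\alpha/\alpha$ in
place of $c_\alpha$.

The letter $H$ stands for either algebra. Let $K$ be the fraction field of $A$, and write
$K \rtimes G = \bigoplus_g K \imath_g$. The following facts are due to Bernstein and Lusztig
\cite[Sections 3--5]{Lus}, see also \cite[Sections 2 and 4]{Opd}. They pass at once to crossed
products with $\Gamma$.

\begin{thm}\label{thm:BL}
\enuma{
\item The $N_g$ form a basis of $H$ as a left and as a right $A$-module, and $A^G$ is central
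in $H$.
\item There is an algebra embedding $H \to K \rtimes G$ which is the identity on $A$, sends
$\gamma \in \Gamma$ to $\imath_\gamma$, and sends $1 + N_{s_\alpha}$ to
$c_\alpha(1+\imath_{s_\alpha})$ for $\alpha \in F_0$ (with $\tilde c_\alpha$ if $H = \bH$). It
makes the $N_g$ into a $K$-basis of $K \rtimes G$.
}
\end{thm}

The \emph{weights} of an $H$-module are the points of $T$ or $\ft$ at which it has a nonzero
generalized $A$-eigenspace, or \emph{weight space}. By (a), the weight spaces for a $G$-stable
set of weights add up to a direct summand. Also $H$ is a finite $A^G$-module, so only finitely
many irreducible modules have their weights in a given $G$-orbit. A module is \emph{tempered} if
the exponents of its weights lie in $\fa^-$. An $\bH$-module is \emph{real} if its weights lie
in~$\fa$.

For $\mu \in \ft^G$, translation by $\exp(\mu)$ on $T$, or by $\mu$ on $\ft$, defines an
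automorphism of $H$ that fixes all $N_g$. So a module $M$ has a twist $M(\mu)$, whose weights
are those of $M$ translated in this way.

\subsection{Parabolic subalgebras}

For $\nu \in \fa^+$ put $R_\nu = R_0 \cap \nu^\perp$. Then $G_\nu = W(R_\nu) \rtimes \Gamma_\nu$
and $G\nu \cap \fa^+ = \Gamma\nu$. The subalgebra $H_\nu = \bigoplus_{g \in G_\nu} A N_g$ is the
algebra of the same kind attached to $R_\nu$ and $\Gamma_\nu$. The cone that defines temperedness
for $H_\nu$ is $\fa^- \cap \nu^\perp$.

Choose representatives $g$ of minimal length for $G/G_\nu$, including $g=1$. They satisfy
$g(R_\nu^+) \subset R_0^+$, and $\Ind_{H_\nu}^H M = \bigoplus_g N_g \otimes M$. By
\eqref{eq:cross},
\[
f N_g \in N_g \, g^{-1}(f) + \sum\nolimits_{\ell(g') < \ell(g)} N_{g'} A \qquad (f \in A).
\]
Ordering the representatives by length, we obtain:

\begin{lem}\label{lem:weights}
The $A$-module $\Ind_{H_\nu}^H M$ has a filtration with one quotient for each representative
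$g$, namely $M$ with its weights moved by $g$. In particular $\Ind_{H_\nu}^H M$ is tempered if
$M$ is.
\end{lem}

\section{Classification of irreducible modules}\label{sec:class}

The map $\zeta^*$ is defined through Lusztig's reduction to graded Hecke algebras and through the
Langlands classification. Neither is new, but both have short proofs in the generality we need,
and we include these. After that, Theorem \ref{thm:A} follows from Theorem \ref{thm:B} by
Clifford theory.

\subsection{Reduction to graded Hecke algebras}

For $u \in T_{un}$ let $R_u = \{\alpha \in R_0 : s_\alpha(u) = u\}$, with positive system
$R_u^+ = R_u \cap R_0^+$ and basis $F_u$. Put
\[
G^u = \{ g \in G : g(R_u^+) \subset R_0^+ \}, \qquad \Gamma(u) = G^u \cap G_u .
\]
Then $G = G^u W(R_u)$ and $G_u = W(R_u) \rtimes \Gamma(u)$. Moreover
\begin{equation}\label{eq:tile}
\bigcup\nolimits_{g \in G^u} g^{-1}(\fa^+) \ \text{ is the dominant chamber of } R_u .
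\end{equation}
For $\alpha \in R_u$ we have $\theta_\alpha(u) = \pm 1$. Define
\[
k_{u,\alpha} = \tfrac12 \big( \log q_\alpha + \theta_\alpha(u) \log q'_\alpha \big), \qquad
\bH(u) = \bH(R_u,\Gamma(u),k_u) \supset \C[G_u] .
\]
Write $\exp_u(\lambda) = u\exp(\lambda)$. As $q$ is positive, \eqref{eq:c} shows that for every
$\lambda \in \fa$:
\begin{enumerate}[(i)]
\item if $\alpha \notin R_u$, then $c_\alpha$ is regular and nonzero at $\exp_u(\lambda)$;
\item if $\alpha \in R_u$, then $(c_\alpha \circ \exp_u) / (1 + k_{u,\alpha}/\alpha)$ is regular
and nonzero at $\lambda$.
\end{enumerate}
For (i), note that a zero or a pole requires $\theta_\alpha(u) = 1$, or else
$\theta_\alpha(u) = -1$ and $\alpha^\vee \in 2Y$. In both cases $s_\alpha(u) = u$.

For an $\cH$-module $M$ let $M_u$ be the sum of the weight spaces with unitary part $u$. The next
result merges the two reduction theorems of \cite[Sections 8 and 9]{Lus}, in the version of
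\cite[Section 2.1]{Sol3}, and we follow Lusztig's method.

\begin{thm}\label{thm:red}
The space $M_u$ is naturally an $\bH(u)$-module, and:
\enuma{
\item $M \mapsto M_u$ is an equivalence from the category of $\cH$-modules with weights in
$Gu\exp(\fa)$ to the category of real $\bH(u)$-modules;
\item such an $M$ is tempered if and only if $M_u$ is tempered;
\item for $g \in G$, the $G_{gu}$-representation $M_{gu}$ is isomorphic to the $g$-conjugate of
the $G_u$-representation $M_u$.
}
\end{thm}
\begin{proof}
Fix $\lambda \in \fa$. It suffices to consider $\cH$-modules with weights in the orbit
$G\exp_u(\lambda)$ and $\bH(u)$-modules with weights in $G_u\lambda$. Let $\hat A$ be the product
of the completed local rings of $T$ at the points of $G \exp_u(\lambda)$, and $\hat K$ the
product of their fraction fields. The $\cH$-modules in question are the modules of the completion
$\hat\cH = \bigoplus_g \hat A N_g$, which by Theorem \ref{thm:BL} is a subalgebra of
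$\hat K \rtimes G$.

For $v \in Gu$ let $e_v \in \hat A$ be the idempotent supported on the points with unitary
part~$v$. Let $B_v \subset e_v\hat K \rtimes G_v$ be the algebra generated by
\[
e_v \hat A, \qquad \imath_\gamma e_v \quad (\gamma \in \Gamma(v)), \qquad
c_\beta(1+\imath_{s_\beta}) e_v \quad (\beta \in F_v).
\]
By (ii) and Theorem \ref{thm:BL} for $\bH(u)$, the map
\begin{equation}\label{eq:Phi}
f \imath_g \mapsto (f \circ \exp_u)\, \imath_g
\end{equation}
identifies $B_u$ with the completion of $\bH(u)$ at $G_u\lambda$.

For $g \in G^v$ we have $g(R_v^+) = R_{gv}^+$, so $G^{gv} g = G^v$ and
$\imath_g B_v \imath_g^{-1} = B_{gv}$. Hence
\[
B = \sum\nolimits_{v \in Gu} \sum\nolimits_{g \in G^v} \imath_g B_v
\]
is an algebra with $e_u B e_u = B_u$. We claim that $B = \hat\cH$.

Clearly $B$ contains $\hat A$ and $\Gamma$. It contains
$(1+N_{s_\alpha})e_v = c_\alpha(1+\imath_{s_\alpha})e_v$ for $\alpha \in F_0$: either
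$\alpha \in F_v$, or $\alpha \notin R_v$, and then $s_\alpha \in G^v$ and (i) applies to $v$ and
$s_\alpha v$. So $\hat\cH \subset B$. Conversely, for $\alpha \in F_0 \setminus R_v$, (i) gives
\[
\imath_{s_\alpha} e_v = c_\alpha^{-1} e_{s_\alpha v} N_{s_\alpha} e_v \in \hat\cH .
\]
If $g \in G^v \setminus \Gamma$, pick $\alpha \in F_0$ with $g(\alpha) < 0$. Then
$\alpha \notin R_v$, and $g s_\alpha \in G^{s_\alpha v}$ is shorter than $g$. By induction
$\imath_g e_v \in \hat\cH$ for all $g \in G^v$. Finally let $\beta \in F_v$. By \eqref{eq:tile},
$\beta^\perp$ is a wall of $g^{-1}(\fa^+)$ for some $g \in G^v$. Then $g(\beta) \in F_0$ and
\[
c_\beta(1+\imath_{s_\beta})e_v =
(\imath_{g^{-1}} e_{gv}) (1+N_{s_{g(\beta)}}) (\imath_g e_v) \in \hat\cH .
\]
This proves the claim.

Thus $e_u \hat\cH e_u = B_u$, which makes $M_u = e_u M$ into an $\bH(u)$-module. Every $e_v$ has
the form $(\imath_g e_u)(\imath_{g^{-1}} e_{gu})$ with $g \in G^u$, so
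$\hat\cH e_u \hat\cH = \hat\cH$ and (a) is a Morita equivalence. For $g \in G^u$ the element
$\imath_g e_u$ maps $M_u$ bijectively to $M_{gu}$ and moves weights by $g$. It conjugates
$w \in G_u \subset B_u$ to $gwg^{-1} \in G_{gu} \subset B_{gu}$, as one sees on generators. This
gives (c). It also shows that the exponents of $M$ are the $g(\mu)$ with $g \in G^u$ and $\mu$ a
weight of $M_u$, so (b) follows from \eqref{eq:tile}.
\end{proof}

\subsection{Langlands quotients}

A \emph{Langlands pair} $(\nu,\tau)$ for $H$ consists of $\nu \in \fa^+$ and an isomorphism class
$\tau$ of irreducible tempered $H_\nu$-modules. The group $\Gamma$ acts on these pairs. Put
$I(\nu,\tau) = \Ind_{H_\nu}^H \tau(\nu)$. The next theorem is due to Evens \cite{Eve} for graded
Hecke algebras, and is in \cite[Section 2.2]{Sol3} for $\cH$. We use Carmona's nearest point
method \cite{Car}. Since $\Gamma_\nu$ is part of $H_\nu$, diagram automorphisms need no separate
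treatment.

\begin{thm}\label{thm:Lang}
\enuma{
\item $I(\nu,\tau)$ has a unique irreducible quotient $L(\nu,\tau)$.
\item Every irreducible $H$-module is isomorphic to some $L(\nu,\tau)$. It determines the orbit
$\Gamma\nu$, and it determines $\tau$ once $\nu$ is chosen.
\item Every other composition factor $L(\nu',\tau')$ of $I(\nu,\tau)$ has $\|\nu'\| < \|\nu\|$.
}
\end{thm}
\begin{proof}
For $\xi \in \fa^+$ and an $H$-module $M$, let $M[\xi]$ be the sum of the weight spaces whose
exponent $\lambda$ satisfies $\inp{\lambda}{\xi} = \|\xi\|^2$. This is an $H_\xi$-module, and
$M \mapsto M[\xi]$ is exact. By Lemma \ref{lem:weights} the exponents of $I = I(\nu,\tau)$ are
$g(\nu) + g(\mu)$, where $\mu \perp \nu$ and $g(\mu) \in \fa^-$. If such an exponent occurs in
$I[\xi]$, then $\|\xi\|^2 \le \inp{g(\nu)}{\xi}$, so $\|\xi\| < \|\nu\|$ or $\xi = g(\nu)$.
Therefore
\begin{equation}\label{eq:top}
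I[\nu] = 1 \otimes \tau(\nu), \qquad
I[\xi] \ne 0 \ \Longrightarrow\ \|\xi\| < \|\nu\| \text{ or } \xi \in \Gamma\nu .
\end{equation}
The $H_\nu$-module $I[\nu]$ is irreducible and generates $I$. So a submodule $M \subset I$ is
proper if and only if $M[\nu] = 0$. This proves (a), and shows that
$L(\nu,\tau)[\nu] \cong \tau(\nu)$. Together with \eqref{eq:top} that gives the uniqueness in
(b). It also gives (c), because a proper submodule has $M[\gamma\nu] = \gamma M[\nu] = 0$ for all
$\gamma \in \Gamma$.

It remains to prove existence. Let $\lambda_+$ be the point of $\fa^+$ nearest to
$\lambda \in \fa$, so that $\lambda - \lambda_+ \in \fa^- \cap \lambda_+^\perp$. Given an
irreducible $L$, choose an exponent $\lambda$ with $\|\lambda_+\|$ maximal and put
$\nu = \lambda_+$. Then $L[\nu] \ne 0$. Each exponent $\mu$ of $L[\nu]$ has
$\|\nu\|^2 = \inp{\mu}{\nu} \le \inp{\mu_+}{\nu}$ and $\|\mu_+\| \le \|\nu\|$. Hence
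$\mu_+ = \nu$ and $\mu - \nu \in \fa^- \cap \nu^\perp$. So an irreducible submodule of $L[\nu]$
has the form $\tau(\nu)$ with $\tau$ tempered, and $L$ is a quotient of $I(\nu,\tau)$.
\end{proof}

\subsection{The map $\zeta^*$}

Let $\C_u$ be the one-dimensional representation of $X$ given by $u \in T_{un}$. Weights, twists
and temperedness for $X \rtimes G$ are those of the case $q=1$.

\begin{thm}\label{thm:main}
There is exactly one way to assign, for every extended affine Hecke algebra $\cH$ with positive
parameters and every $\pi \in \Irr(\cH)$, an isomorphism class $\zeta^*(\pi)$ of representations
of $X \rtimes G$ so that the following hold.
\enuma{
\item The family $(\zeta^*(\pi))_{\pi \in \Irr(\cH)}$ is a basis of $\Gr_\Q(X \rtimes G)$.
\item The central characters of $\pi$ and $\zeta^*(\pi)$ have the same unitary part.
\item $\pi$ is tempered exactly when $\zeta^*(\pi)$ is.
\item If $\pi$ is tempered and $\pi_u \ne 0$, then
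$\zeta^*(\pi) = \Ind_{X \rtimes G_u}^{X \rtimes G} \big( \C_u \otimes \pi_u|_{G_u} \big)$.
\item For every Langlands pair,
$\zeta^*(L(\nu,\tau)) = \Ind_{X \rtimes G_\nu}^{X \rtimes G} \big( \zeta^*(\tau)(\nu) \big)$.
}
\end{thm}
\begin{proof}
Formula (d) defines $\zeta^*$ on tempered modules, and by Theorem \ref{thm:red}.c the choice of
$u$ is immaterial. Then (e) defines $\zeta^*$ on all of $\Irr(\cH)$, by Theorem \ref{thm:Lang}.b
and because $\Gamma$-conjugate pairs give isomorphic right hand sides. Part (b) is clear from the
two formulas. The exponents of $\zeta^*(L(\nu,\tau))$ form the orbit $G\nu$. As
$\fa^+ \cap \fa^- = 0$, this orbit lies in $\fa^-$ precisely when $\nu = 0$, that is, when
$L(\nu,\tau)$ is tempered. This is (c).

For (a) we use Theorem \ref{thm:graded} below. By that theorem for $\bH(u)$ and by Theorem
\ref{thm:red}, the $\pi_u|_{G_u}$ form a basis of $\Gr_\Q(G_u)$ when $\pi$ runs through the
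irreducible tempered modules with $\pi_u \ne 0$. By Clifford theory,
$E \mapsto \Ind_{X \rtimes G_u}^{X \rtimes G}(\C_u \otimes E)$ maps $\Irr(G_u)$ bijectively to
the irreducible representations of $X \rtimes G$ with weights $Gu$. Summing over $T_{un}/G$, we
see that $\zeta^*$ takes the irreducible tempered modules to a basis of the part of
$\Gr_\Q(X \rtimes G)$ with exponent $0$.

Apply this to $\cH_\nu$. By Clifford theory again,
$E \mapsto \Ind_{X \rtimes G_\nu}^{X \rtimes G} E(\nu)$ is a bijection from the irreducible
representations of $X \rtimes G_\nu$ with exponent $0$ to those of $X \rtimes G$ with exponents
$G\nu$. So for fixed $\nu$ the $\zeta^*(L(\nu,\tau))$ form a basis of the part of
$\Gr_\Q(X \rtimes G)$ with exponents $G\nu$. Now sum over $\fa^+/\Gamma = \fa/G$.
\end{proof}

\begin{rem}
Let us check that this is the map of \cite[Theorem 2.3.1]{Sol3}. For (d) this holds because
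\eqref{eq:Phi} is the composite of the two reduction isomorphisms used there. Condition (e) is
stated there for quadruples $(P,\sigma,t,\rho)$, as
\[
\zeta^* (L^\Gamma(P,\sigma,t,\rho)) =
\Ind_{X \rtimes (W(R_\nu) \rtimes \Gamma_1)}^{X \rtimes G}
\big( \zeta^*(\sigma \otimes \rho) \circ \phi_t \big) .
\]
Here $\nu$ is the exponent of $t$, $P = F_0 \cap R_\nu$,
$\Gamma_1 = \Gamma_{P,\sigma,t} \subset \Gamma_\nu$, and $\phi_t$ is the twist by $t$. The
corresponding $\tau$ arises from $\sigma \otimes \rho$ in three steps: inflate from the
semisimple quotient of the parabolic subalgebra, twist by the unitary part of $t$, and induce
from $\Gamma_1$ to $\Gamma_\nu$. So it suffices that the construction in (d) commutes with these
steps. The first two only move the weights, leaving $G_u$ and its action on $M_u$ unchanged. For
the third, $M \mapsto M_u$ commutes with restriction from $\Gamma_\nu$ to $\Gamma_1$, since
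\eqref{eq:Phi} is the same formula for both groups. By Theorem \ref{thm:red}.a and Frobenius
reciprocity it then commutes with induction.
\end{rem}

\section{Traces on graded Hecke algebras}\label{sec:traces}

In this section $\bH = \bH(R_0,\Gamma,k)$ is any graded Hecke algebra with real $k$. From Section
\ref{sec:class} we use only Theorem \ref{thm:Lang}. Our goal is:

\begin{thm}\label{thm:graded}
The restrictions to $G$ of the irreducible real tempered $\bH$-modules form a basis of
$\Gr_\Q(G)$.
\end{thm}

Equivalently, their characters form a basis of the space of complex class functions on $G$. We
show first that they span, and then that they are linearly independent.

Write $S = S(\ft) = \bigoplus_n S^n$ and filter $\bH$ by
$\bH_{\le n} = \C[G] (S^0 + \cdots + S^n)$, with $\bH_{\le -1} = 0$. The associated graded
algebra is $S \rtimes G$. The image of $h \in \bH_{\le n}$ in $\C[G] S^n$ is called its
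\emph{symbol} in degree $n$. In $S \rtimes G$ we have
\begin{equation}\label{eq:comm}
[v, g f] = g \, (g^{-1}(v) - v) f \qquad (v \in \ft,\ g \in G,\ f \in S).
\end{equation}
For a given $g$, let $v_1,\ldots,v_r$ be a basis of $(\fa^g)^\perp$. The vectors
$l_i = g^{-1}(v_i) - v_i$ form another basis, so
\begin{equation}\label{eq:split}
S = S(\ft^g) \oplus (l_1 S + \cdots + l_r S) .
\end{equation}
The second summand consists of the functions that vanish on $\fa^g$.

\subsection{Spanning}

We begin by showing that the cocenter of $\C[G]$ embeds in that of $\bH$. The choice of lifts in
the proof is the one made in \cite[Theorem 3.4]{Sol1}.

\begin{lem}\label{lem:embed}
If $a$ is central in $\C[G]$ and $a \in [\bH,\bH]$, then $a = 0$.
\end{lem}
\begin{proof}
Put $h^\natural = |G|^{-1} \sum_g g h g^{-1}$, and define $b : \ft \otimes \bH \to \bH$ by
$b(v \otimes h) = [v,h]^\natural$. Since $\natural$ kills $[\C[G],\bH]$ and
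$g v g^{-1} - g(v) \in \C[G]$, the map $b$ is invariant under the action
$v \otimes h \mapsto g(v) \otimes g h g^{-1}$. As $G$ and $\ft$ generate $\bH$, we have
$[\bH,\bH] = [\C[G],\bH] + [\ft,\bH]$. Hence $a = a^\natural = b(\omega)$ for some
$\omega \in \ft \otimes \bH_{\le n}$. It suffices to show that any $n \ge 0$ can be lowered
by one.

By averaging we may assume that $\omega$ is $G$-invariant. Let
$\bar\omega \in \ft \otimes \C[G]S^n$ be its symbol, and put $\partial(v \otimes c) = [v,c]$ for
$c \in S \rtimes G$. The symbol of $a$ in degree $n+1$ is
$(\partial\bar\omega)^\natural = \partial\bar\omega$, so $\partial\bar\omega = 0$. We claim that
$\ker\partial$ is spanned by homogeneous elements of two types:
\[
\text{(I)}\ \ v \otimes [v',c] - v' \otimes [v,c], \qquad\qquad
\text{(II)}\ \ v \otimes g f \ \text{ with } v \in \ft^g,\ f \in S(\ft^g).
\]
By \eqref{eq:comm} we can treat each $\ft \otimes gS$ separately. For $v \in \ft^g$ the element
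$v \otimes g l_i f$ is of type (I), with $v' = v_i$ and $c = gf$. By \eqref{eq:split} this takes
care of $\ft^g \otimes gS$. What remains are the sums $\sum_i v_i \otimes g f_i$ with
$\sum_i l_i f_i = 0$. By exactness of the Koszul complex, $f_i = \sum_j l_j f_{ij}$ with
$f_{ij} = -f_{ji}$, so these are sums of elements of type (I). This proves the claim.

Each element of type (I) or (II) is the symbol of an element of $\ker b$. For (I), lift $c$ to
$\bH$ and use the same formula; this works because $v$ and $v'$ commute in $\bH$. For (II), by
\eqref{eq:generic} and the invariance of $b$ we may assume that $\fa^g = \fa^{G_y}$ with
$y \in \fa^+$. Then $g \in G_y$, and $\ft^g$ is central in $\bH_y$ by \eqref{eq:gcross}. So
$[v,gf] = 0$ in $\bH$. Subtracting such lifts from $\omega$, we get
$a \in b(\ft \otimes \bH_{\le n-1})$.
\end{proof}

\begin{prop}\label{prop:span}
\enuma{
\item The characters of $\bH$-modules span the class functions on $G$.
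\item So do the characters of irreducible real tempered $\bH$-modules.
}
\end{prop}
\begin{proof}
(a) Let $a$ be central in $\C[G]$, with trace zero on every $\bH$-module. We must show that
$a = 0$. By Lemma \ref{lem:embed} it suffices that the class of $a$ vanishes in the finitely
generated $S^G$-module $Q = \bH/[\bH,\bH]$. This is a case of \cite[Theorem 2.4]{He}, whose proof
we recall.

Let $\fm \subset S^G$ be a maximal ideal, $j \ge 1$, and $B = \bH/\fm^j\bH$, a finite dimensional
algebra. As $a$ is a linear combination of idempotents, its image in $B$ is a linear combination
of primitive idempotents. A primitive idempotent has trace $1$ on one simple $B$-module and trace
$0$ on the others. Two of them that belong to the same simple module are conjugate, hence
congruent modulo $[B,B]$. So $a$ vanishes in $B/[B,B] = Q/\fm^j Q$. By Krull's intersection
theorem it vanishes in every localization $Q_\fm$, and therefore in $Q$.

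(b) We use that the $G$-representation
$\Ind_{\bH_y}^\bH (M(\mu)) |_G = \Ind_{G_y}^G M$ does not depend on the twist $\mu$. Let $L$ be
an irreducible $\bH$-module, and for $y \in \fa$ let $L^y$ be the sum of its weight spaces with
imaginary part $y$. For $\alpha \in F_0$ the element
\[
\alpha \cdot s_\alpha - k_\alpha = (\alpha + k_\alpha)\, \imath_{s_\alpha} \in \bH
\]
maps $L^y$ to $L^{s_\alpha y}$. Its square $k_\alpha^2 - \alpha^2$ is invertible on $L^y$ when
$s_\alpha y \ne y$, because $k_\alpha$ is real. Also $\gamma L^y = L^{\gamma y}$ for
$\gamma \in \Gamma$. So $\dim L^y$ is constant on $G$-orbits, and for some $y \in \fa^+$ we have
$\dim L = |Gy| \dim L^y$. The surjection $\Ind_{\bH_y}^\bH L^y \to L$ is then bijective. Thus $L$
has the same restriction to $G$ as the real module $\Ind_{\bH_y}^\bH (L^y(-iy))$.

Now let $L(\nu,\tau)$ be real. Only finitely many irreducible modules share its central
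character. By Theorem \ref{thm:Lang}.c and induction on $\|\nu\|$, its character is an integral
combination of characters of modules $I(\nu',\tau')$ with $\tau'$ real. Each $I(\nu',\tau')$ has
the same restriction to $G$ as $\Ind_{\bH_{\nu'}}^\bH \tau'$, which is real and tempered by Lemma
\ref{lem:weights}. So (b) follows from (a).
\end{proof}

\subsection{Two lifts of a vector}

For $x \in \fa$ and a chamber $C = w(\fa^+)$ with $w \in G$, put
\[
x_C = w \cdot w^{-1}(x) \cdot w^{-1} \in \bH .
\]
This depends only on $x$ and $C$, and $g\, x_C\, g^{-1} = g(x)_{gC}$ for $g \in G$. For two
chambers $C$ and $D$ we have
\begin{equation}\label{eq:wall}
x_C - x_D = \sum\nolimits_\beta k_\beta \inp{x}{\beta^\vee} s_\beta ,
\end{equation}
where $\beta$ runs through the roots that are $\ge 0$ on $C$ and $\le 0$ on $D$. Indeed, for
$C = \fa^+$ and $D = s_\alpha(\fa^+)$ with $\alpha \in F_0$ this is \eqref{eq:gcross}.
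Conjugation gives it for adjacent chambers, and in general one sums along a minimal gallery.
Define
\[
x^+ = x_C \ \text{ for } C \ni x, \qquad\qquad x^- = x_C \ \text{ for } C \ni -x .
\]
By \eqref{eq:wall} the choice of $C$ does not matter. Hence $x^+$ and $x^-$ commute with $G_x$.
Both lie in $x + \C[G]$. They are conjugate to vectors in $\fa^+$ and in $-\fa^+$ respectively,
so on a real tempered module
\begin{equation}\label{eq:signs}
\text{the eigenvalues of $x^+$ are $\le 0$ and those of $x^-$ are $\ge 0$.}
\end{equation}

We compare the two lifts on an induced module $I = \Ind_{\bH_y}^\bH M$, where $y \in \fa^+$ and
$M$ is arbitrary. Write $I = \bigoplus_{p \in Gy} I_p$ with $I_{w(y)} = w \otimes M$, so that
$g I_p = I_{g(p)}$. If a chamber $D$ contains $p \in Gy$, we can choose $w$ with $D = w(\fa^+)$
and $p = w(y)$. Then
\begin{equation}\label{eq:diag}
x_D (w \otimes \eta) = w \otimes w^{-1}(x)\, \eta \qquad (\eta \in M),
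\end{equation}
so $x_D$ preserves $I_p$.

Put $d(y) = \dim \fa^{G_y}$. For $m \ge 0$ let $J_m$ be the space of $h \in \bH$ that have trace
zero on all modules $\Ind_{\bH_y}^\bH M$ with $y \in \fa^+$ and $d(y) \ge m$. Note that
$J_m = \bH$ for $m > \dim\fa$.

\begin{lem}\label{lem:lifts}
Let $g \in G$, $m = \dim \fa^g$, $x \in \fa^g$ and $n \ge 0$. Then
\[
g (x^+)^n \in J_{m+1} \qquad \text{and} \qquad g(x^+)^n - g(x^-)^n \in J_m .
\]
\end{lem}
\begin{proof}
Let $I$ be as above, and call $\inp{x}{p}$ the height of $I_p$. Apply \eqref{eq:wall} with
$x \in C$ and $p \in D$. The nonzero terms have $\inp{x}{\beta^\vee} > 0 \ge \inp{p}{\beta}$, and
\[
\inp{x}{s_\beta(p)} = \inp{x}{p} - \inp{x}{\beta^\vee}\inp{p}{\beta} .
\]
So each of these $s_\beta$ either fixes $p$ or strictly raises the height. Thus $x^+$ is the sum
of its diagonal blocks $x^+_p \in \mathrm{End}(I_p)$ and an operator that strictly raises
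heights. In the same way $x^-$ is the sum of its diagonal blocks $x^-_p$ and an operator that
strictly lowers heights. As $g$ permutes the $I_p$ and preserves heights,
\[
\tr\big( g (x^\pm)^n, I \big) = \sum\nolimits_{p \in Gy \cap \fa^g}
\tr\big( g (x^\pm_p)^n, I_p \big) .
\]
Every $p$ in this sum has $\fa^{G_p} \subset \fa^g$. If $d(y) > m$, the sum is therefore empty.
If $d(y) = m$, then $x \in \fa^g = \fa^{G_p}$, so $\inp{x}{\beta^\vee} = 0$ whenever $s_\beta$
fixes $p$. In that case \eqref{eq:wall} gives $x^+_p = x_D|_{I_p} = x^-_p$.
\end{proof}

\subsection{Linear independence}

Next we determine the spaces $J_m$. The cases $m = 0$ and $m > \dim\fa$ correspond to the density
theorem and to the spanning set of \cite{CiHe}.

\begin{lem}\label{lem:J}
$J_m$ is spanned by $[\bH,\bH]$ and the elements $g(x^+)^n$ with $\dim\fa^g < m$,
$x \in \fa^g$ and $n \ge 0$.
\end{lem}
\begin{proof}
Let $J'$ be this span. By Lemma \ref{lem:lifts}, $J' \subset J_m$. We show by induction on $n$
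that every $h \in J_m \cap \bH_{\le n}$ lies in $J'$. Since $h - h^\natural \in [\bH,\bH]$, we
may assume that $h$ commutes with $G$. Then its symbol $\sum_g g f_g$, with $f_g \in S^n$,
satisfies $f_{wgw^{-1}} = w(f_g)$.

Let $y \in \fa^+$ with $d(y) \ge m$, and let $M$ be an $\bH_y$-module. The modules
$\Ind_{\bH_y}^\bH (M(zy))$, for $z \in \C$, all live on the same $G$-representation
$\bigoplus_p I_p$. By \eqref{eq:diag}, and because $x - x_D \in \C[G]$, the twist changes the
action of $x \in \fa$ on $I_p$ by the scalar $z\inp{x}{p}$. So the trace of $h$ is a polynomial
in $z$, in which the coefficient of $z^n$ is
\[
\sum_{p \in Gy} \sum_{g \in G_p} f_g(p) \tr(g,I_p) = |Gy| \sum_{g \in G_y} f_g(y) \tr(g,M) .
\]
This vanishes for all $M$, and $g \mapsto f_g(y)$ is a class function on $G_y$. By Proposition
\ref{prop:span}.a for $\bH_y$, that function is zero. Conjugating, we find $f_g(p) = 0$ whenever
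$p \in \fa^g$ and $d(p) \ge m$. By \eqref{eq:generic}, $f_g$ vanishes on $\fa^g$ if
$\dim\fa^g \ge m$.

Now decompose each $f_g = f'_g + f''_g$ according to \eqref{eq:split}. By \eqref{eq:comm},
$g f''_g$ is the symbol of a sum of commutators. We just saw that $f'_g = 0$ unless
$\dim\fa^g < m$. In that case $f'_g$ is a linear combination of powers $x^n$ with $x \in \fa^g$,
and $g x^n$ is the symbol of $g(x^+)^n$. Hence $h \in J' + \bH_{\le n-1}$, and the induction
hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
By Proposition \ref{prop:span}.b only the linear independence remains. Let $\chi$ be a complex
linear combination of characters of irreducible real tempered $\bH$-modules, with $\chi|_G = 0$.
Distinct irreducible characters are linearly independent on $\bH$, so it suffices to prove
$\chi = 0$. We show by induction on $m$ that $\chi(J_m) = 0$. By Lemma \ref{lem:J},
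$J_0 = [\bH,\bH]$, which settles $m=0$.

Suppose that $\chi(J_m) = 0$, and let $\dim\fa^g = m$ and $x \in \fa^g$. Since $g$ commutes with
$x^\pm$, decomposing each module into generalized eigenspaces of $x^\pm$ gives
\[
\chi\big( g f(x^\pm) \big) = \sum\nolimits_{r \in \R} \mu^\pm(r) f(r)
\qquad \text{for all polynomials } f,
\]
with finitely supported functions $\mu^\pm : \R \to \C$. By Lemma \ref{lem:lifts} the two left
hand sides agree, so $\mu^+ = \mu^-$. By \eqref{eq:signs}, $\mu^+$ is supported in $\R_{\le 0}$
and $\mu^-$ in $\R_{\ge 0}$. Hence $\mu^+$ is supported at $0$, and taking $f = 1$ gives
$\mu^+(0) = \chi(g) = 0$. So $\chi(g(x^+)^n) = 0$ for all $n$, and $\chi(J_{m+1}) = 0$ by Lemma
\ref{lem:J}. As $J_m = \bH$ for large $m$, we conclude that $\chi = 0$.
\end{proof}

This also completes the proof of Theorem \ref{thm:main}.

\subsection{Example: type $A_1$}

Let $\fa = \R\alpha$, $G = \{1,s\}$ and $k > 0$. Then $\alpha^+ = \alpha$,
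$\alpha^- = \alpha - 2ks$ and $J_1 = [\bH,\bH] + \C s$. There are two irreducible real tempered
modules. On the principal series with weight $0$, which restricts to $\C[G]$, both lifts are
nilpotent and $s$ has trace $0$. On the Steinberg module $s$ acts as $-1$, and $\alpha^\pm$ acts
as $\mp k$. So the two lifts have different spectra precisely on the module where the trace of
$s$, the element with the smaller fixed space, is nonzero.

\end{document}
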